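\documentclass[a4paper]{article}
\usepackage{natbib,amsmath,amsthm,amssymb,mathtools}
\usepackage[margin=1.2in]{geometry}
\newtheorem{proposition}{Proposition}
\newtheorem{procedure}{Procedure}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\DeclarePairedDelimiter\abs{\lvert}{\rvert}
\newcommand{\E}{\mathrm{E}}
\allowdisplaybreaks
\title{Sharp error and power bounds\\ for two-stage testing of multiple mediators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
ScreenMin tests $m$ putative mediators by screening on the smaller of two $p$-values and applying the Bonferroni correction to the larger. We study it for independent $p$-values with arbitrary nonincreasing non-null densities. For every nominal level $\alpha\in(0,1)$, the supremum of its familywise error rate (FWER) is exactly $\max\{\alpha,1-e^{-2\alpha}\}$. We find the limiting worst-case FWER at every scale of the selection threshold. For $\alpha\le 1/2$, the smallest fixed threshold that guarantees FWER control is asymptotic to $\{\sqrt{2\alpha}-\sqrt{-\log(1-\alpha)}\}/\sqrt m$. We also prove finite sample inequalities comparing the power of the adaptive threshold with that of the oracle threshold. The worst-case loss of power is exactly $1/2$. For normal test statistics we give a necessary and sufficient sparsity condition for the loss to vanish, and its exact rate when signals are dense.
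\end{abstract}

\section{Introduction}
Exploratory mediation studies look for variables that transmit the effect of an exposure to an outcome. For each of $m$ candidates, the hypothesis of no mediation is a union $H_i=H_{i1}\cup H_{i2}$. Here $H_{i1}$ states that the candidate is unrelated to the exposure, and $H_{i2}$ that it is unrelated to the outcome given the exposure. Write $\underline p_i$ and $\overline p_i$ for the minimum and the maximum of the two corresponding $p$-values. A Bonferroni correction of the maxima controls the familywise error rate (FWER), but is very conservative if most component hypotheses are true. Two procedures reduce the correction by counting only the set $S(c)=\{i:\underline p_i\le c\}$.

\begin{procedure}[ScreenMin; \citealp{dj19a}]
Fix $c\in(0,1)$, by default $c=\alpha/m$. Reject $H_i$ if $i\in S(c)$ and $\overline p_i\le\alpha/\abs{S(c)}$.
\end{procedure}

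\begin{procedure}[Adaptive threshold, or AdaFilter; \citealp{wang}]\label{ada}
Reject $H_i$ if $\overline p_i<\sup\{c\le\alpha: c\,\abs{S(c)}\le\alpha\}$.
\end{procedure}

Under independence, Procedure \ref{ada} controls the FWER in finite samples, while ScreenMin does so as the sample size grows. \citet{dj19b} examined the role of $c$. They bounded the FWER of ScreenMin by an expression that involves the unknown non-null distribution, and gave an example with FWER $0.055$ at $\alpha=0.05$. They then considered the oracle threshold, which maximizes power subject to FWER control. Through a sequence of approximations they concluded that it is close to the solution $\bar c$ of $c\,\E\abs{S(c)}=\alpha$, and hence that the adaptive threshold has nearly optimal power.

In this work we give sharp forms of both results. On the error side, we prove that the FWER of ScreenMin never exceeds $\max\{\alpha,1-e^{-2\alpha}\}$, and that this bound cannot be lowered. At $\alpha=0.05$ it equals $0.0952$, and it is approached at the default threshold. We then determine how the worst case depends on $c$. A fixed threshold must be at least of order $m^{-1/2}$ to guarantee control, and we find the constant. On the power side, we treat the exact oracle problem. Near optimality of the adaptive threshold fails in general: its power can tend to $1/4$ while that of the oracle tends to $3/4$. For normal statistics and $n$ candidates carrying some signal, it holds uniformly if and only if $n\ge\sqrt m\exp\{-o(\sqrt{\log m})\}$. For dense signals the worst-case loss is asymptotic to $1/(4\pi\log n)$.

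Several related methods have been proposed. \citet{bh} and \citet{sampson} screen the two columns of $p$-values separately. \citet{lg} give FWER bounds for a wider family of two-stage procedures, and \citet{xu} transform the ordered $p$-values to make the two stages asymptotically independent. \citet{tran} improves AdaFilter uniformly by \v Sid\'ak corrections. To our knowledge, neither the worst-case FWER of ScreenMin nor the gap between its oracle and the adaptive threshold has been determined before.

\section{Notation and setup}
Throughout, $\alpha\in(0,1)$ is fixed and the $2m$ $p$-values are independent. Null $p$-values are standard uniform. Each non-null $p$-value has a nonincreasing density, and these densities may differ. A choice of the true component hypotheses and of these densities is called a \emph{configuration}. Nonincreasing densities are total variation limits of strictly decreasing ones, so the suprema below are unchanged if strict decrease is required, as it is in \citet{dj19b}.

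We call the $p$-values of $H_i$ the $i$th \emph{row}. Its type is $(0,0)$, $(0,1)$, $(1,0)$ or $(1,1)$, where $1$ marks a false component. Let $V$ be the number of true $H_i$ rejected by ScreenMin, and let
$$
W_m(c)=\sup\Pr(V\ge1),
$$
the supremum being over all configurations. We call $c$ \emph{valid} if $W_m(c)\le\alpha$. We write
$$
S=S(c),\qquad K=\abs S,\qquad P_k=\Pr(K=k),\qquad \kappa=c/(1-c),
$$
as well as $x_+=\max(x,0)$ and $\log_+x=(\log x)_+$. The uniform distribution on $[0,\theta]$ is $U[0,\theta]$.

When bounding $\Pr(V\ge1)$ or $\E V$ from above, we may assume that all $H_i$ are true. Indeed, a $(1,1)$ row is selected with probability $1-(1-c)(1-f)$ for some $f\in[c,1]$. A $(0,1)$ row with non-null distribution $U[0,c/f]$ is selected with the same probability. Substituting it leaves the joint distribution of the other decisions unchanged, and can only add errors.

In Sections \ref{sfwer} and \ref{svalid}, row $i$ therefore consists of a standard uniform variable and a variable with concave distribution function $F_i$, possibly the identity. Put
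$$
f_i=F_i(c),\qquad s_i=f_i+c(1-f_i),\qquad \xi_i=c(1-f_i)/s_i .
$$
Thus $s_i$ is the probability of selection. Given selection, $\xi_i$ is the probability that only the uniform variable fell below $c$.

\section{Finite sample FWER}\label{sfwer}
Given $S$, the selected hypotheses are rejected independently with probabilities $r_i(\alpha/K)$, where $r_i(u)=\Pr(\overline p_i\le u\mid\underline p_i\le c)$. As in Lemma 1 of \citet{dj19b}, independence gives
\begin{equation}\label{r}
s_ir_i(u)=\begin{cases}uF_i(u),&u\le c,\\ uf_i+c\{F_i(u)-f_i\},&u>c.\end{cases}
\end{equation}
Concavity lets us bound $r_i$ through $\xi_i$ alone. For $0\le v\le u<1$, define
$$
\psi(u,v)=\log\frac{1+v}{1-u},\qquad A(u,v)=(1+v)\psi(u,v).
$$
Since $\log(1+v)\ge v-v^2/2$ and $-\log(1-u)\ge u+u^2/2$, we have $\psi(u,v)\ge u+v$.

\begin{lemma}\label{lrow}
Let $0<u<1$ and $(u-c)_+\le v\le u$. Then
\begin{equation}\label{two}
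r_i(u)\le\min\{u+(1-u)\xi_i,\ (u+v)(1-\xi_i)\}.
\end{equation}
Moreover, for every $\sigma\in[-1,A(u,v)]$,
\begin{equation}\label{line}
-\log\{1-r_i(u)\}\le\psi(u,v)-\sigma\Big(\xi_i-\frac v{1+v}\Big).
\end{equation}
\end{lemma}

The $\xi_i$ of the selected rows are in turn tied to the distribution of $K$. The first identity below is of the kind used in Poisson approximation \citep{chen}.

\begin{lemma}\label{lid}
For $1\le k\le m$,
\begin{equation}\label{id}
\E\Big[\sum_{i\in S}\xi_i;\,K=k\Big]=\kappa(m-k+1)P_{k-1},\qquad
\E\Big[\prod_{i\in S}\xi_i;\,K=k\Big]=\binom mk\kappa^kP_0 .
\end{equation}
Further, $y_k=\E[k^{-1}\sum_{i\in S}\xi_i\mid K=k]$ is nondecreasing on $\{k\ge1:P_k>0\}$.
\end{lemma}

Both lemmas are proved in Section \ref{a1}. They lead to our first main result.

\begin{proposition}\label{pglobal}
For every $\alpha\in(0,1)$,
$$
\sup_{m\ge1}\ \sup_{0<c<1}W_m(c)=\max\{\alpha,\,1-e^{-2\alpha}\}.
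$$
If $\alpha\le\alpha_0$, where $\alpha_0\approx0.797$ is the positive root of $\alpha=1-e^{-2\alpha}$, then $W_m(\alpha/m)\to1-e^{-2\alpha}$.
\end{proposition}

The proof is given in Section \ref{a2}. For $\alpha\le\alpha_0$, it follows that ScreenMin run at nominal level $-\frac12\log(1-\alpha)$ controls the FWER at level $\alpha$ for every $m$ and $c$. No larger nominal level does so, even if only the default threshold is used. The next example shows that the worst case also arises for normal statistics.

\paragraph{Example 1.} Let all rows be of type $(0,1)$, with one-sided $p$-values from unit variance normal statistics and any fixed mean shift $\mu>0$. The non-null distribution function $F$ satisfies $F(c)/c\to\infty$ and $F(Tc)/F(c)\to T$ as $c\to0$, locally uniformly in $T$. Fix $T>1$ and let $c$ solve $mcF(c)=\alpha/T$. As $m\to\infty$ we have $K\to\infty$ and $\alpha/(Kc)\to T$ in probability. By \eqref{r}, $Kr_i(\alpha/K)\to\alpha(2-1/T)$. The FWER thus tends to $1-e^{-\alpha(2-1/T)}$, which approaches $1-e^{-2\alpha}$ as $T$ grows. \qed

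\section{Smallest valid threshold for selection}\label{svalid}
Instead of lowering the nominal level, one can raise the threshold. Put
$$
u_k=\alpha/k,\qquad v_k=(u_k-c)_+,\qquad \psi_k=\psi(u_k,v_k),\qquad A_k=A(u_k,v_k).
$$
The following bounds involve no unknown quantities.

\begin{proposition}\label{pfinite}
For all $m$ and $c$,
\begin{equation}\label{B}
W_m(c)\le1-\exp\Big[-\max_{1\le k\le m}\{kA_k-\kappa(m-k)A_{k+1}\}\Big].
\end{equation}
In every configuration, $\E V\le\alpha$ if $c\ge\alpha$, while for $c<\alpha$,
\begin{equation}\label{EV}
\E V\le\max\Big\{\alpha,\ c+\frac{(\sqrt{2\alpha}-c\sqrt{m+1})_+^2}{1-c}\Big\}.
\end{equation}
In particular, if $\alpha(m+1)>1$, then $\E V\le\alpha$, and so $c$ is valid, whenever
\begin{equation}\label{safe}
c\ge\frac{(\sqrt2-1)\alpha}{\sqrt{\alpha(m+1)}-1}.
\end{equation}
\end{proposition}

See Section \ref{a3} for a proof. We next find the limit of $W_m(c)$. For $\theta\in(0,1]$, $\lambda>0$ and an integer $j\ge0$, let
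$$
q_\theta(u)=\frac{1-u+(\theta-u)_+}{1+\theta},\qquad
Z(\lambda,j,\theta)=\E\Big[\Big(1-\frac{\alpha}{j+N}\Big)^j q_\theta\Big(\frac\alpha{j+N}\Big)^N\Big].
$$
Here $N$ is Poisson with mean $\lambda(1+\theta)/\theta$, and the integrand is $1$ if $j+N=0$.

\begin{proposition}\label{plimit}
Let $m\to\infty$, with $c$ depending on $m$.
\begin{itemize}
\item[(a)] If $mc\to0$, then $W_m(c)\to\alpha$.
\item[(b)] If $mc\to\lambda\in(0,\infty)$, then $W_m(c)\to1-\inf_{j,\theta}Z(\lambda,j,\theta)$. This limit equals $1-e^{-2\alpha}$ when $\alpha\le\min(\lambda,\alpha_0)$.
\item[(c)] If $mc\to\infty$ and $c\sqrt m\to x\in[0,\infty]$, then
$$
W_m(c)\to1-\exp\big[-\max\{\alpha,(\sqrt{2\alpha}-x)_+^2\}\big].
$$
The bound \eqref{B} has the same limit.
\end{itemize}
\end{proposition}

Every sequence of thresholds has a subsequence of one of these three kinds.

\begin{corollary}\label{cvalid}
Let $\alpha\le1/2$ and $0<\epsilon<1$, and put
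$$
c_m=\frac{\sqrt{2\alpha}-\sqrt{-\log(1-\alpha)}}{\sqrt m}.
$$
For all sufficiently large $m$, every $c\ge(1+\epsilon)c_m$ is valid and no $c\le(1-\epsilon)c_m$ is valid.
\end{corollary}

Both results are proved in Section \ref{a4}.

\paragraph{Example 2.} For $\alpha=0.05$ and $m=10^4$, the default threshold is $5\times10^{-6}$, whereas $c_m\approx9.0\times10^{-4}$. By \eqref{safe}, every $c\ge9.7\times10^{-4}$ is valid for this $m$. \qed

\section{Oracle and adaptive thresholds for selection}
In this section, as in \citet{dj19b}, all non-null $p$-values share a distribution function $F$. Let the first row be of type $(1,1)$, and let $n$ be the number of other rows that are not of type $(0,0)$. Denote the probability of rejecting $H_1$ by $\Pi(c)$ for ScreenMin, and by $\Pi_a$ for Procedure \ref{ada}. By symmetry, these are also the average powers. The oracle knows the configuration and has to control the FWER only there. Its power is
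$$
\Pi^*=\sup\{\Pi(c):0<c\le\alpha,\ \Pr(V\ge1)\le\alpha\}.
$$

\begin{proposition}\label{ppower}
For all $m$, $c$ and $F$,
\begin{equation}\label{sqrt}
\Pi(c)\le2\sqrt{\Pi_a}-\Pi_a .
\end{equation}
For every $a\in(0,1)$ there are configurations along which $\Pi_a\to a^2$ and $\Pi^*\to2a-a^2$. In particular, the supremum of $\Pi^*-\Pi_a$ is $1/2$.

If $n\ge1$ and $xF'(x)\le\rho$ almost everywhere, then for all $c$,
\begin{equation}\label{oracle}
\Pi(c)-\Pi_a\le\rho^2+2\rho\log\Big(1+\frac{\sqrt{8\alpha m}}n\Big)+\frac{8\rho}{\sqrt n}.
\end{equation}
\end{proposition}

The proof is given in Section \ref{a5}. Consider now one-sided normal tests with mean shift $\mu>0$. Let $\Phi$ and $\phi$ be the standard normal distribution function and density, and let $z=z(x)=\Phi^{-1}(1-x)$. Then $F(x)=\Phi(\mu-z)$, and
\begin{equation}\label{rho}
xF'(x)=\phi(z-\mu)\frac{1-\Phi(z)}{\phi(z)}=\int_z^\infty\phi(y-\mu)e^{-\mu(y-z)}\,dy\le\frac1{\mu\sqrt{2\pi}}.
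\end{equation}
For instance, if $\alpha=0.05$, $m=10^4$, $\mu=4$ and at least $15\%$ of the rows carry a signal, then \eqref{oracle} bounds the loss by $0.04$.

Inequality \eqref{oracle} identifies the correct sparsity condition and the correct constant. Let $R(m,n)$ be the supremum of $(\Pi^*-\Pi_a)_+$ over $\mu>0$ and over all choices of row types with the given $m$ and $n$.

\begin{proposition}\label{pnormal}
Let $m\to\infty$, with $1\le n<m$ depending on $m$.
\begin{itemize}
\item[(a)] $R(m,n)\to0$ if and only if $\log_+(\sqrt m/n)=o(\sqrt{\log m})$.
\item[(b)] If $n/\sqrt{m\log m}\to\infty$, then $R(m,n)\sim1/(4\pi\log n)$. This loss is asymptotically attained when the $n$ rows have type $(0,1)$ and $\mu=z(2\alpha/n)$. In that configuration, thresholds with $\Pi(c)\ge\Pi^*-o(1/\log n)$ must satisfy $c/\bar c\to1/e$, where $\bar c\,\E\abs{S(\bar c)}=\alpha$.
\end{itemize}
\end{proposition}

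See Section \ref{a6} for a proof. It shows in particular that if $n\le m^\beta$ with $\beta<1/2$, there are mean shifts for which $\Pi_a\to1/4$ and $\liminf\Pi^*\ge1/3$. By (b), even when the two powers are close, the oracle threshold need not be asymptotic to $\bar c$.

\section{Discussion}
We have found the exact worst-case FWER of ScreenMin, and two ways to restore finite sample control: lower the nominal level to $-\frac12\log(1-\alpha)$, or use a threshold satisfying \eqref{safe}. The power results justify the recommendation of the adaptive threshold by \citet{dj19b} when statistics are normal and at least about $\sqrt m$ rows carry a signal. For sparser signals, or general decreasing densities, a non-vanishing loss is possible.

Some shape assumption is needed in Proposition \ref{pglobal}. If all rows have type $(0,1)$ with non-null $p$-values uniform on $[c,2c]$, and $c=\lambda/m$, the FWER tends to $1-e^{-\lambda}$, which can be arbitrarily close to one.

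For a given pair $(m,c)$ we have bounded $W_m(c)$, but have not computed it exactly. Our power comparison is between the single-step Procedure \ref{ada} and the ScreenMin family, and does not concern optimality among all procedures. Finally, all the results use independence between rows.

\appendix
\section{Technical details}

\subsection{Proof of Lemmas \ref{lrow} and \ref{lid}}\label{a1}
Note that $f_i/s_i=1-\xi_i$. If $u\le c$, then \eqref{r} gives $r_i(u)\le u(1-\xi_i)$. If $u>c$, concavity gives $F_i(u)-f_i\le\min\{1-f_i,\,f_iv/c\}$. In both cases \eqref{two} follows.

Put $\zeta=v/(1+v)$ and $\ell=-\log\{1-r_i(u)\}$. If $\xi_i\le\zeta$, the first bound in \eqref{two} gives
$$
\ell\le-\log(1-u)-\log(1-\xi_i)\le\psi(u,v)-(\zeta-\xi_i).
$$
The function $\xi\mapsto-\log\{1-(u+v)(1-\xi)\}$ is convex on $[\zeta,1]$, with end values $\psi(u,v)$ and $0$. So if $\xi_i\ge\zeta$, the second bound gives $\ell\le\psi(u,v)-A(u,v)(\xi_i-\zeta)$. In both cases \eqref{line} follows.

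For Lemma \ref{lid}, observe that $s_i\xi_i=\kappa(1-s_i)$. Hence
$$
\xi_i\Pr(S=T)=\kappa\Pr(S=T\setminus\{i\})\qquad\text{for }i\in T.
$$
Summing over all $T$ of size $k$ and $i\in T$ gives the first identity. Removing all elements of $T$ in turn gives the second.

Put $e_k=P_k/\binom mk$, so that $y_k=\kappa e_{k-1}/e_k$. Newton's inequalities \citep{hlp} state that $e_k^2\ge e_{k-1}e_{k+1}$ whenever $\sum_k\binom mk e_kz^k$ has only real roots. Here this polynomial is $\prod_i(1-s_i+s_iz)$, so $y_k\le y_{k+1}$. \qed

\subsection{Proof of Proposition \ref{pglobal}}\label{a2}
\paragraph{Lower bound.} For $m=1$ and non-null distribution $U[0,\min(c,\alpha)]$, the FWER is $\alpha$.

Next let $mc\to\lambda\in(0,\infty)$. Let $F_i$ be $U[0,c]$ for $j$ rows and $U[0,\theta]$ for the rest. The first $j$ rows are always selected. The number of other selected rows converges to a Poisson variable $N$ with mean $\lambda(1+\theta)/\theta$. For fixed $u$, by \eqref{r}, $1-r_i(u)$ tends to $1-u$ in the first group and to $q_\theta(u)$ in the second. Therefore
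\begin{equation}\label{Z}
\Pr(V=0)\to Z(\lambda,j,\theta).
\end{equation}
As $\theta\to0$, we have $N\theta\to\lambda$ in probability, and
$$
N\{1-q_\theta(\alpha/N)\}=\frac{\alpha+\min(\alpha,N\theta)}{1+\theta}.
$$
Thus
\begin{equation}\label{Z0}
\lim_{\theta\to0}Z(\lambda,0,\theta)=e^{-\alpha-\min(\alpha,\lambda)}.
\end{equation}
Taking $\lambda=\alpha$ gives $\liminf W_m(\alpha/m)\ge1-e^{-2\alpha}$.

\paragraph{Upper bound.} Let $L=\max\{2\alpha,-\log(1-\alpha)\}$. We must show that $\Pr(V=0)\ge e^{-L}$. This is clear for $m=1$, so let $m\ge2$. For $i\in S$ put $\ell_i=-\log\{1-r_i(\alpha/K)\}$. By Jensen's inequality,
\begin{equation}\label{jensen}
\Pr(V=0)=\E\exp\Big(-\sum_{i\in S}\ell_i\Big)\ge\exp\Big(-\E\sum_{i\in S}\ell_i\Big).
\end{equation}
We shall also use
\begin{equation}\label{eta}
\eta(u):=\psi(u,u)-2u=2\Big(\frac{u^3}3+\frac{u^5}5+\cdots\Big)\le\frac{2u^3}{3(1-u^2)}.
\end{equation}

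\paragraph{Case I: $mc>3\alpha/2$.} On $\{K=k\}$ apply \eqref{line} with $v=v_k$ and slope $\sigma_k$, where $\sigma_1=0$ and $\sigma_k=(u_k+v_k)(1+v_k)\le A_k$ for $k\ge2$. By \eqref{id},
$$
\E\sum_{i\in S}\ell_i\le\sum_{k=1}^mP_kC_k,\qquad
C_k=k\psi_k+\frac{k\sigma_kv_k}{1+v_k}-\kappa(m-k)\sigma_{k+1}.
$$
It suffices to show that $C_k\le L$. If $v_k=0$, then $C_k\le-k\log(1-\alpha/k)\le-\log(1-\alpha)$.

Otherwise write $u=u_k$, $v=u-c$, $u'=u_{k+1}$ and $v'=v_{k+1}$. We have $(m-k)c\ge k(u/2+v)$ and $(1+v')/(1-c)\ge1+u'$. Hence
\begin{equation}\label{pay}
\kappa(m-k)\sigma_{k+1}\ge k(u/2+v)(u'+v')(1+u').
\end{equation}

Suppose $k\ge2$. Then $u\le1/2$, $u'\ge2u/3$ and $u'+v'\ge2u'-c\ge u/3+v$. Since $(u/2+v)(u/3+v)\ge(u+v)v$, inequality \eqref{pay} gives
$$
C_k/k\le\psi(u,v)-\tfrac23u(u+v)v .
$$
The right side increases in $v\in[0,u]$, as its derivative is at least $2/3-2u^2>0$. At $v=u$ it equals $2u+\eta(u)-4u^3/3\le2u$. Thus $C_k\le2\alpha$.

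Suppose $k=1$. Then $u'+v'=\max(\alpha/2,v)$, so $(u/2+v)(u'+v')\ge\alpha v$. Using $\log(1+v)\le v$, we obtain
$$
C_1\le-\log(1-\alpha)+v(1-\alpha-\alpha^2/2).
$$
This is at most $L$ if $\alpha+\alpha^2/2\ge1$. Otherwise $\alpha<3/4$. The function $\{-\log(1-\alpha)-\alpha-\alpha^3/3\}/\alpha^2$ is increasing and is below $0.89$ at $3/4$. Hence $-\log(1-\alpha)\le\alpha+\alpha^2+\alpha^3/2$, and $v\le\alpha$ gives $C_1\le2\alpha$.

\paragraph{Case II: $mc\le3\alpha/2$.} Now $c\le3\alpha/4$ and $d:=m\kappa\le3\alpha/\{2(1-c)\}$. Put
$$
D_k=e^L\Pr(V=0,K=k)-P_k .
$$
Our goal is $\sum_{k=0}^mD_k\ge0$. By \eqref{two}, $e^L\{1-r_i(\alpha)\}\ge1-\xi_i$. Together with \eqref{id} and $e^x-1\ge x$, this gives
\begin{equation}\label{D}
D_0=(e^L-1)P_0,\qquad D_1\ge-dP_0,\qquad D_k\ge\E\Big[L-\sum_{i\in S}\ell_i;\,K=k\Big].
\end{equation}
Call $k\in\{2,\dots,m\}$ \emph{critical} if $k\psi_k>L$. By \eqref{line} with $\sigma=0$, we have $D_k\ge0$ for all non-critical $k\ge2$.

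\emph{Step 1: no critical index.} Here it suffices that $d\le e^L-1$, and we know that $d\le6\alpha/(4-3\alpha)$. For $\alpha\le2/3$ this is at most $2\alpha+2\alpha^2$. For $\alpha\ge2/3$ it is at most $\alpha/(1-\alpha)$. Both are at most $e^L-1$. From now on we assume that a critical index exists.

\emph{Step 2: bounds on $\alpha$ and $d$.} Let $k$ be critical. By \eqref{eta}, $k\psi(u_k,u_k)$ decreases in $k$, so
$$
-\log(1-\alpha)<2\log\frac{2+\alpha}{2-\alpha}.
$$
This is equivalent to $\alpha^2+4\alpha<4$, so $\alpha<5/6$. Also $v_k>0$, since otherwise $k\psi_k\le-\log(1-\alpha)$. With $u=u_k$ we therefore have
$$
2u<\psi(u,u-c)\le2u+\eta(u)-\frac c{1+u},
$$
whence $c<2u^3/\{3(1-u)\}$. As $u<5/12$, this gives $c<0.083$ and $d\le1.64\alpha$. If some $k\ge3$ is critical, then $u<5/18$ gives $c<0.02$ and $d\le1.54\alpha$.

In the remaining steps we apply \eqref{line} with $v=u=u_k$, and write
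$$
\zeta_k=\frac{u_k}{1+u_k}=\frac\alpha{k+\alpha},\qquad \varepsilon_k=\frac{2\alpha^3}{3(k^2-\alpha^2)}.
$$
For $k\ge2$ we have $k\psi(u_k,u_k)-L\le\varepsilon_k\le\zeta_k$.

\emph{Step 3: $D_0$ compensates for $D_1$, $D_2$ and $D_3$.} Choose $\sigma=-1$ or $\sigma=0$ separately for each row. On $\{K=k\}$ with $k\ge2$, this gives
$$
\sum_{i\in S}\ell_i-L\le\varepsilon_k-\sum_{i\in S}(\zeta_k-\xi_i)_+
\le\varepsilon_k\Big\{1-\sum_{i\in S}\Big(1-\frac{\xi_i}{\zeta_k}\Big)_+\Big\}\le\varepsilon_k\prod_{i\in S}\frac{\xi_i}{\zeta_k}.
$$
By \eqref{id} and \eqref{D}, $-D_k\le\varepsilon_kd^kP_0/(k!\,\zeta_k^k)$. Non-critical indices have $D_k\ge0$, so Step 2 yields
$$
-D_2\le\frac{1.64^2(2+\alpha)}{3(2-\alpha)}\alpha^3P_0\le2.18\,\alpha^3P_0,\qquad
-D_3\le\frac{1.54^3(3+\alpha)^2}{9(3-\alpha)}\alpha^3P_0\le2.76\,\alpha^3P_0 .
$$
On the other hand,
$$
\frac{e^{2\alpha}-1-1.64\alpha}{\alpha^3}\ge\frac{0.36}{\alpha^2}+\frac2\alpha+\frac43+\frac{2\alpha}3+\frac{4\alpha^2}{15}.
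$$
The right side decreases on $(0,5/6]$ and exceeds $4.99>2.18+2.76$ at $5/6$. Therefore
\begin{equation}\label{low}
D_0+\sum_{k=1}^3\min(D_k,0)\ge0 .
\end{equation}

\emph{Step 4: if $k\ge4$ and $D_k<0$, then $D_{k-1}+D_k\ge0$.} For $j\ge2$ with $P_j>0$, the slopes $\sigma=-1$ and $\sigma=2u_j$ give
\begin{equation}\label{tent}
D_j/P_j\ge-\varepsilon_j+\max\{j(\zeta_j-y_j),\ 2\alpha(y_j-\zeta_j)\}.
\end{equation}
Write $y=y_k$ and $t=2\alpha(y-\zeta_k)_+/\varepsilon_k$. As $D_k<0$, \eqref{tent} shows that $t<1$ and $y>0$. By \eqref{id}, $P_{k-1}>0$ and $P_k/P_{k-1}\le d/(ky)\le2\alpha/(ky)$.

If $y\ge\zeta_k$, then $-D_k/P_k\le\varepsilon_k(1-t)$. If $y<\zeta_k$, then $t=0$ and $-D_k/P_k\le\varepsilon_k-k(\zeta_k-y)\le\varepsilon_ky/\zeta_k$. In either case,
\begin{equation}\label{loss}
-\frac{D_k}{P_{k-1}}\le\frac{2\alpha\varepsilon_k}{k\zeta_k}(1-t)=\frac\alpha k\,\frac{4\alpha^2}{3(k-\alpha)}(1-t)\le0.3\,(1-t)\frac\alpha k .
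\end{equation}
Lemma \ref{lid} gives $y_{k-1}\le y\le\zeta_k+t\varepsilon_k/(2\alpha)$. Inserting this in \eqref{tent} with $j=k-1$ yields
$$
\frac k\alpha\,\frac{D_{k-1}}{P_{k-1}}\ge\frac{k(k-1)}{(k+\alpha)(k-1+\alpha)}-\frac{2\alpha^2k}{3\{(k-1)^2-\alpha^2\}}-t\,\frac{\alpha k(k-1)}{3(k^2-\alpha^2)}.
$$
The difference of the first two terms increases in $k$ and decreases in $\alpha$. At $k=4$ and $\alpha=5/6$ it exceeds $0.42$. The last term is at most $t\alpha/3\le0.3t$. So $D_{k-1}/P_{k-1}\ge(0.42-0.3t)\alpha/k$, which together with \eqref{loss} proves the claim.

By Step 4, $\sum_{k\ge4}\{\max(D_{k-1},0)+\min(D_k,0)\}\ge0$. Adding \eqref{low} gives $\sum_kD_k\ge0$. \qed

\subsection{Proof of Proposition \ref{pfinite}}\label{a3}
On $\{K=k\}$, inequality \eqref{line} with $v=v_k$ and $\sigma=A_k$ reads $\ell_i\le A_k(1-\xi_i)$. By \eqref{id},
$$
\E\sum_{i\in S}\ell_i\le\sum_{k=1}^mA_k\{kP_k-\kappa(m-k+1)P_{k-1}\}\le\sum_{k=1}^mP_k\{kA_k-\kappa(m-k)A_{k+1}\}.
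$$
The last expression in braces is positive for $k=m$, so \eqref{jensen} gives \eqref{B}.

Put $t_k=u_k+v_k$. Starting from $r_i(u_k)\le t_k(1-\xi_i)$, the same calculation gives
$$
\E V\le\max_{1\le k\le m}b_k,\qquad b_k=kt_k-\kappa(m-k)t_{k+1}.
$$
If $u_k\le c$, then $b_k\le\alpha$. This covers all $k$ when $c\ge\alpha$. If $u_k>c$, put $j=k+1$ and $M=m+1$. Then $kt_k=c+j(2\alpha/j-c)$ and $t_j\ge2\alpha/j-c>0$, so
$$
b_k\le c+\frac{(j-cM)(2\alpha/j-c)}{1-c}.
$$
The numerator equals $2\alpha+c^2M-(jc+2\alpha cM/j)$, which is at most $(\sqrt{2\alpha}-c\sqrt M)^2$. It is negative if $c^2M\ge2\alpha$, since then $j<2\alpha/c\le cM$. Thus $\max_kb_k$ is at most the right side of \eqref{EV}.

Finally, \eqref{safe} is equivalent to $\sqrt{2\alpha}-c\sqrt M\le(\alpha-c)/\sqrt\alpha$. For $c<\alpha$, the second term in \eqref{EV} is then at most $c+(\alpha-c)^2/\{\alpha(1-c)\}\le\alpha$. \qed

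\subsection{Proof of Proposition \ref{plimit} and Corollary \ref{cvalid}}\label{a4}
\paragraph{Part (a).} By \eqref{two}, $\E V\le\alpha+\sum_is_i\xi_i\le\alpha+mc$. Conversely, let $F_1$ be $U[0,c]$ and let all other rows have type $(0,0)$. For $c\le\alpha$, the FWER is at least $\alpha(1-c)^{2(m-1)}\to\alpha$.

\paragraph{Part (b).} In view of \eqref{Z}, it suffices to show that $\liminf\Pr(V=0)\ge\inf_{j,\theta}Z(\lambda,j,\theta)$ for every sequence of configurations. Passing to subsequences, we may assume that $\sum_if_i$ either tends to infinity or is bounded.

In the first case $K\to\infty$ in probability. By Lemma \ref{lrow}, on $\{K\ge1\}$,
$$
\Pr(V=0\mid S)\ge\max\Big\{\Big(\frac{K-\alpha}{K+\alpha}\Big)^K,\ \Big(1-\frac\alpha K\Big)^K\prod_{i\in S}(1-\xi_i)\Big\}.
$$
Also $\E\prod_{i\in S}(1-\xi_i)=\prod_i(1-s_i\xi_i)\ge(1-c)^m$. So $\liminf\Pr(V=0)\ge e^{-\alpha-\min(\alpha,\lambda)}$, and \eqref{Z0} applies.

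In the second case let $J=\{i:f_i>\sqrt c\}$, so that $\abs J=O(\sqrt m)$. Along a further subsequence, $\sum_{i\notin J}f_i\to\Lambda$, and $\Lambda\ge\lambda$ because $f_i\ge c$. Put $\theta=\lambda/\Lambda$. Condition on $S\cap J$, and let $j$ be its size. This size is tight, as its mean is bounded, so it is enough to treat each fixed $j$.

Fix $l\ge0$ and put $u=\alpha/\max(j+l,1)$. Rows in $J$ have $\xi_i\le\sqrt c$. By \eqref{two}, all rows in $S\cap J$ have $\overline p_i>u$ with probability at least $\{(1-u)(1-\sqrt c)\}^j$. For $i\notin J$ and $c<u$, concavity gives
$$
\Pr(i\in S,\ \overline p_i>u)=f_i(1-u)+c\{1-F_i(u)\}\ge x_i:=f_i(1-u)+(c-f_iu)_+ .
$$
Here $\max x_i\to0$, and
$$
\liminf\sum_{i\notin J}x_i\ge\Lambda(1-u)+(\lambda-\Lambda u)_+=(\lambda+\Lambda)q_\theta(u).
$$
The probability that exactly $l$ rows outside $J$ are selected, all with $\overline p_i>u$, is therefore at least
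$$
\frac1{l!}\Big(\sum_{i\notin J}x_i-l\max_{i\notin J} x_i\Big)_+^l\prod_{i\notin J}(1-s_i)
\ge e^{-\lambda-\Lambda}\frac{\{(\lambda+\Lambda)q_\theta(u)\}^l}{l!}-o(1).
$$
Multiply the two bounds and sum over $l$. By Fatou's lemma, the conditional probability of $V=0$ is at least $Z(\lambda,j,\theta)-o(1)$, as required. The last sentence of (b) follows from \eqref{Z0} and Proposition \ref{pglobal}.

\paragraph{Part (c).} There is a constant $C$, depending only on $\alpha$, such that $t_k\le A_k\le t_k+C/k^2$. Hence the $k$th term of the maximum in \eqref{B} is at most $b_k+C/k$. For each fixed $k$ we have $b_k\le2\alpha-\kappa(m-k)\alpha/(k+1)\to-\infty$. The upper limit of the maximum is therefore at most $\limsup\max_kb_k$. By Section \ref{a3}, this is at most $\max\{\alpha,(\sqrt{2\alpha}-x)_+^2\}$.

For the lower bound, first let every $F_i$ be $U[0,\min(c,\alpha/m)]$. The FWER is then $1-(1-\alpha/m)^m\to1-e^{-\alpha}$. It remains to treat $x<(\sqrt2-1)\sqrt\alpha$. Let every $F_i$ be $U[0,\theta]$, with
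$$
\theta=\frac{c\sqrt m}{\sqrt{2\alpha}-c\sqrt m},
$$
which lies in $[c,1]$ for large $m$. Then $K/\sqrt{2\alpha m}\to1$ in probability. Since $x<\sqrt{\alpha/2}$ and $mc\to\infty$, we have $c<\alpha/K<\theta$ with probability tending to one. On that event, \eqref{r} gives
$$
Kr_i(\alpha/K)=\frac{2\alpha-Kc}{1+\theta-c}\to(\sqrt{2\alpha}-x)^2
$$
in probability. So the FWER tends to $1-\exp\{-(\sqrt{2\alpha}-x)^2\}$.

\paragraph{Corollary \ref{cvalid}.} Suppose that one of the two assertions fails along a sequence of pairs $(m,c)$ with $m\to\infty$. The limit in (c) is below $\alpha$ for $x>c_m\sqrt m$, and above $\alpha$ for $x<c_m\sqrt m$. By passing to subsequences, it only remains to show that $c$ is eventually invalid when $mc$ is bounded.

Let $F_1$ be $U[0,c]$ and let the other $F_i$ be $U[0,\alpha/2]$. Then $K\ge1$ and, for large $m$, $\Pr(V=0\mid K=1)=1-\alpha$. For fixed $k\ge2$,
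$$
\Pr(V=0\mid K=k)\to\Big(1-\frac\alpha k\Big)\Big\{1-\frac{2\alpha}{k(1+\alpha/2)}\Big\}^{k-1}
\le\Big(1-\frac\alpha k\Big)\Big(1-\frac{1.6\alpha}k\Big)^{k-1}.
$$
For $k=2$ the right side is $1-1.3\alpha+0.4\alpha^2$, and for $k\ge3$ it is at most $e^{-1.4\alpha}$. Both are less than $1-\alpha$ when $\alpha\le1/2$. Since $K-1$ is binomial with bounded mean, the law of $K$ given $K\ge2$ is tight. Hence $\limsup\Pr(V=0\mid K\ge2)<1-\alpha$, and the FWER eventually exceeds $\alpha$. \qed

\subsection{Proof of Proposition \ref{ppower}}\label{a5}
We condition on rows $2,\dots,m$. Let $N(t)$ be the number of these rows with $\underline p_i\le t$, and put
$$
\gamma=\sup\{t:t(1+N(t))\le\alpha\},\qquad u=\frac{\alpha}{1+N(c)},
$$
$$
a=F(c),\qquad w=F(\gamma),\qquad b=F(u).
$$
Almost surely there are no ties, and
\begin{equation}\label{gam}
N(\gamma)\le1+N(\gamma-)\le\alpha/\gamma\le1+N(\gamma).
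\end{equation}
Up to a null event, Procedure \ref{ada} rejects $H_1$ exactly when $\overline p_1<\gamma$. So $\Pi_a=\E w^2$. ScreenMin rejects $H_1$ when $\underline p_1\le c$ and $\overline p_1\le u$. If $c\ge\gamma$, then $u\le\gamma$ and its conditional power is at most $w^2$. If $c<\gamma$, then $u\ge\gamma$ and its conditional power is $2ab-a^2$, as in Proposition 2 of \citet{dj19b}.

\paragraph{Inequality \eqref{sqrt}.} When $c<\gamma$ we have $2ab-a^2\le2a-a^2\le2w-w^2$. Also $w^2\le 2w-w^2$. Thus
\begin{equation}\label{w}
\Pi(c)\le2\E w-\E w^2\le2\sqrt{\Pi_a}-\Pi_a .
\end{equation}

For sharpness, fix $a_0\in(0,1)$ and let rows $2,\dots,m$ have type $(0,0)$. For such rows, \eqref{r} gives $r_i(t)\le t$ for all $t$, so every threshold satisfies the FWER constraint. Take $c=m^{-3/4}$, and let $F$ be the mixture $a_0U[0,c]+(1-a_0)U[0,m^{-1/3}]$. In probability, $\gamma\sim\sqrt{\alpha/(2m)}$ and $u\sim\alpha m^{-1/4}/2$. Hence $a\to a_0$, $w\to a_0$ and $b\to1$. It follows that $\Pi_a\to a_0^2$ and, using \eqref{w}, $\Pi^*\to2a_0-a_0^2$. The difference $2a_0(1-a_0)$ has maximum $1/2$.

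\paragraph{Inequality \eqref{oracle}.} Among rows $2,\dots,m$, let $n_1$ have one false component and $n_2$ have two, so that $n=n_1+n_2$. Let $N_1(t)$ count the rows among $2,\dots,m$ having a non-null $p$-value at most $t$. Let $N_0(t)$ count those having a null $p$-value at most $t$. Then $\max(N_0,N_1)\le N\le N_0+N_1$, and
$$
\E N_1(t)=h(F(t)),\qquad h(x)=n_1x+n_2(2x-x^2).
$$
Note that $h(x)/x$ is nonincreasing and at least $n$. Define
$$
\Delta=\sup_t\abs{N_1(t)-h(F(t))},\qquad X=\frac{1+\Delta+N_0(\gamma)}n,\qquad Y=\log_+\frac{h(a)}{1+N_1(c)}.
$$

Suppose $c<\gamma$. By \eqref{gam},
$$
\frac u\gamma\le\frac{h(w)+nX}{1+N_1(c)}\le\frac wa\Big(1+\frac Xw\Big)e^Y .
$$
We have $a\log(w/a)\le w-a$ and $a\log(1+X/w)\le w\log(1+X/w)\le\log(1+X)$. Hence
$$
a(b-w)\le\rho\,a\log(u/\gamma)\le\rho\{w-a+\log(1+X)+aY\}.
$$
The difference of the conditional powers is $2ab-a^2-w^2=2a(b-w)-(w-a)^2$. When $c\ge\gamma$, the difference is nonpositive and $(w-a)_+=0$. Combining the two cases and completing the square gives
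\begin{equation}\label{refined}
\Pi(c)-\Pi_a\le\rho^2-\E\{\rho-(w-a)_+\}^2+2\rho\{\E\log(1+X)+a\E Y\}.
\end{equation}

We now bound the last two expectations. For the empirical distribution function $\hat G$ of $l$ independent observations from $G$, \citet{massart} proved that $\Pr(\sup\abs{\hat G-G}>x)\le2e^{-2lx^2}$. Integrating this for each of the two groups of rows gives
$$
\E\Delta\le\sqrt{\pi n_1/2}+\sqrt{\pi n_2/2}\le\sqrt{\pi n}.
$$
For any $t>0$, considering $\gamma\le t$ and $\gamma>t$ and using \eqref{gam} shows that $N_0(\gamma)\le N_0(t)+\alpha/t$. Since $\E N_0(t)\le2mt$, the choice $t=\sqrt{\alpha/(2m)}$ gives $\E N_0(\gamma)\le\sqrt{8\alpha m}$. By Jensen's inequality,
$$
\E\log(1+X)\le\log\Big(1+\frac{\sqrt{8\alpha m}}n\Big)+\frac{1+\sqrt{\pi n}}n .
$$

Finally, put $\nu=h(a)$ and $M=1+N_1(c)$. As $N_1(c)$ is a sum of independent indicators with mean $\nu$,
$$
\E(\nu-M)_+^2\le\nu,\qquad \E M^{-1}=\int_0^1\E x^{N_1(c)}dx\le\int_0^1e^{-\nu(1-x)}dx\le\frac1\nu .
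$$
The inequality $\log x\le(x-1)/\sqrt x$ for $x\ge1$ gives $Y\le(\nu-M)_+/\sqrt{\nu M}$. By Cauchy--Schwarz, $a\E Y\le a/\sqrt\nu\le n^{-1/2}$. Since $2+\sqrt\pi<4$, substitution in \eqref{refined} proves \eqref{oracle}. \qed

\subsection{Proof of Proposition \ref{pnormal}}\label{a6}
We keep the notation of Section \ref{a5} and take $\rho=1/(\mu\sqrt{2\pi})$. We use the standard consequences of Mills' ratio that, as $x\to0$,
$$
z(x)\sim\sqrt{2\log(1/x)},\qquad -xz'(x)\sim1/z(x).
$$

We first give a criterion for the FWER constraint. By \eqref{r}, every true $H_i$ has
$$
r_i(t)\le t\{1+\delta(t)\},\qquad \delta(t)=\frac{c\{F(t)-F(c)\}_+}{tF(c)}.
$$
Suppose that
\begin{equation}\label{feas}
K\to\infty\quad\text{and}\quad\delta(\alpha/K)\to0\quad\text{in probability}.
\end{equation}
Then $\limsup\Pr(V\ge1)\le1-e^{-\alpha}<\alpha$, so $c$ is eventually available to the oracle.

\paragraph{Part (a).} Assume the stated condition. Then \eqref{oracle} tends to zero uniformly over $\mu\ge\frac12\sqrt{\log m}$. Each row has $\underline p_i\le t$ with probability at least $2t-t^2$, so $\Pr(\gamma\le m^{-1/2})\to1$ uniformly over configurations. Also $F(m^{-1/2})\to0$ uniformly over $\mu<\frac12\sqrt{\log m}$. For these $\mu$, \eqref{w} gives $\Pi^*\le2\E w\to0$. Thus $R(m,n)\to0$.

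If the condition fails, then $n\le\sqrt m\,e^{-\tau\sqrt{\log m}}$ along a subsequence, for some $\tau>0$. Fix $s\in(0,\tau)$ and take
$$
\mu=z(m^{-1/2}),\qquad c=m^{-1/2}e^{-s\sqrt{\log m}}.
$$
Then $n=o(mc)$, so in probability
$$
\gamma\sim\sqrt{\alpha/(2m)},\qquad K\sim2mc,\qquad u\sim\frac\alpha2m^{-1/2}e^{s\sqrt{\log m}}.
$$
Hence $w\to1/2$, $a\to\Phi(-s)$ and $b\to\Phi(s)$. Condition \eqref{feas} holds because $c/u\to0$. With $\chi=\Phi(s)-1/2$, we obtain
$$
\Pi_a\to\tfrac14,\qquad \Pi(c)\to\tfrac14+\chi-3\chi^2 .
$$
The difference is positive for small $s$. If $\tau>\Phi^{-1}(2/3)$, we may take $\chi=1/6$, which gives $\Pi(c)\to1/3$.

\paragraph{Part (b), upper bound.} Fix $\epsilon\in(0,1)$. For $\mu\ge(1-\epsilon)\sqrt{2\log n}$, the last two terms of \eqref{oracle} are $o(1/\log n)$. So, uniformly in these $\mu$,
$$
\Pi^*-\Pi_a\le\frac{1+o(1)}{4\pi(1-\epsilon)^2\log n}.
$$
For smaller $\mu$, put $t=n^{-(1-\epsilon/2)^2}$, so that $F(t)\le n^{-\epsilon^2/4+o(1)}$. If $\gamma>t$, then \eqref{gam} gives $nw\le N_1(\gamma)+\Delta\le\alpha/t+\Delta$. Therefore
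$$
\Pi^*\le2\E w\le2F(t)+\frac2n\Big(\frac\alpha t+\sqrt{\pi n}\Big)=o(1/\log n).
$$
Letting $\epsilon\to0$ gives the upper bound.

\paragraph{Part (b), lower bound.} Take the stated configuration and put $g=2\alpha/n$. Then $F(g)=1/2$ and $\rho^2\sim1/(4\pi\log n)$. For $x=ge^s$ with $\abs s\le2$, we have $z(x)-\mu\to0$, so \eqref{rho} gives $xF'(x)\sim\rho$. Thus
\begin{equation}\label{local}
F(ge^s)=\tfrac12+\rho s\{1+o(1)\}\qquad\text{uniformly in }\abs s\le2 .
\end{equation}
For such $x$, the mean of $1+N(x)$ is $nF(x)+O(m/n)$ and its variance is $O(n)$. In particular $\bar c\sim g$. By Chebyshev's inequality, for each such $x$,
$$
1+N(x)=nF(x)\{1+O(n^{-1/4}+m/n^2)\}=nF(x)\{1+o(\rho^2)\}
$$
outside an event of probability $O(n^{-1/2})=o(\rho^2)$.

Apply this at $x=g(1\pm\rho^2)$ and at $x=c:=g/e$. Outside the exceptional events, the first two choices give $\abs{\gamma/g-1}\le\rho^2$, so $w=1/2+o(\rho^2)$. By \eqref{local}, $a=1/2-\rho+o(\rho)$. The third choice then gives
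$$
u=g\{1+2\rho+o(\rho)\},\qquad b=\tfrac12+2\rho^2+o(\rho^2).
$$
Consequently,
$$
\Pi(c)-\Pi_a=\E\{2a(b-w)-(w-a)^2\}+o(\rho^2)=\rho^2+o(\rho^2).
$$
Condition \eqref{feas} holds because $F(c)$ and $F(\alpha/K)$ both tend to $1/2$. So $\Pi^*-\Pi_a\sim\rho^2$.

Finally, let $c$ be any threshold with $\Pi(c)\ge\Pi^*-o(\rho^2)$. The last term of \eqref{refined} is $o(\rho^2)$ uniformly in $c$, so $\E\{\rho-(w-F(c))_+\}^2=o(\rho^2)$. This forces $F(c)=1/2-\rho+o(\rho)$. By \eqref{local} and the monotonicity of $F$, we conclude that $c\sim g/e\sim\bar c/e$. \qed

\end{document}
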